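\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PR}{\mathrm{PR}}
\newcommand{\T}{\mathsf{T}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\signs}{signs}

\title[The missing axiom for sign patterns]{Forbidden minors and the missing axiom\\ for sign patterns of principal minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the sign patterns of principal minors of real symmetric matrices cannot be characterized by a sentence of monadic second-order logic, even with modular counting. In particular they have infinitely many forbidden minors, which answers a question of Boege, Selover and Zubkov. The key is a link to matroids: the parity of a rank function is a sign pattern, which is representable if the matroid is real-representable and only if it is orientable. Our argument shows that orientability of matroids has no monadic axiom either. We also prove that every representable pattern on $n$ elements is a minor of a forbidden minor on at most $n+9$ elements, and we confirm the conjectured smallest forbidden minor.
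\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\Sigma=(\sigma_{ij})$ is a real symmetric matrix indexed by a finite set $N$, and $\Sigma_K$ is its principal submatrix on $K\subseteq N$. As in \cite{BSZ}, the set $\PR_N$ consists of those $\Sigma$ for which every $\Sigma_K$ is invertible. The Schur complement of $\Sigma_K$ is then defined. We call it $\Sigma^K$ and its entries $\sigma_{ij|K}$. Unions of sets and elements are written by juxtaposition.

A \emph{sign pattern} is a map $s\colon 2^N\to\{+,-\}$. It is \emph{representable} if it equals $\signs_\Sigma\colon K\mapsto\sgn\det\Sigma_K$ for some $\Sigma\in\PR_N$. Representable patterns are \emph{admissible}: they have $s(\emptyset)=+$ and obey the \emph{diamond axiom}
\[
 s(iK)\neq s(jK)\implies s(K)\neq s(ijK)\qquad\text{for distinct $i,j\notin K$}.
\]
For disjoint $K,N'\subseteq N$, the pattern $L\mapsto s(K)s(KL)$ on $N'$ is the \emph{minor} of $s$ obtained by contracting $K$ and deleting everything outside $KN'$. If $\Sigma$ represents $s$, then $(\Sigma^K)_{N'}$ represents this minor. A \emph{forbidden minor} is an admissible, non-representable pattern whose proper minors are all representable. This article is about what must be added to the diamond axiom in order to capture representability.

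It is convenient to replace signs by integers. For admissible $s$, let $\nu(K)$ count the sign changes of $s$ along a maximal chain from $\emptyset$ to $K$. The diamond axiom says that exchanging two consecutive steps of the chain does not affect this count, so $\nu$ is well-defined. We call it the \emph{inertia function} of $s$. The formula $s=(-1)^\nu$ identifies admissible patterns with the functions satisfying
\begin{equation}\label{eq:inertia}
 \nu(\emptyset)=0,\qquad \nu(iK)-\nu(K)\in\{0,1\}.
\end{equation}
If $s=\signs_\Sigma$, then $\Sigma_K$ has $\nu(K)$ negative eigenvalues, and $(\Sigma^K)_L$ has $\nu(KL)-\nu(K)$ of them; see \cite{Zhang} for these and other standard facts about Schur complements.

\begin{definition}
Two distinct elements $i,j\notin K$ are \emph{parallel over $K$} if
\[
 \nu(iK)=\nu(jK)=\nu(ijK)=\nu(K)+1 .
\]
\end{definition}

In a representation, this means that the $2\times2$ matrix $(\Sigma^K)_{ij}$ has negative diagonal entries and a negative determinant. Hence $\sigma_{ij|K}\neq0$. The pattern does not record the sign of this number. All obstructions in this paper come from the fact that these unrecorded signs depend on each other.

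\begin{lemma}\label{lem:persist}
Let $\Sigma\in\PR_N$. If $i$ and $j$ are parallel over $K$ and over $kK$, then $\sigma_{ij|K}$ and $\sigma_{ij|kK}$ have the same sign.
\end{lemma}

\begin{proof}
The matrices $-(\Sigma^K)_{ij}$ and $-(\Sigma^{kK})_{ij}$ differ by a symmetric matrix of rank at most one. Name them $A$ and $B$ so that $B=A+uu^\T$. Both have a positive diagonal and a negative determinant. Therefore $|B_{ij}|>\sqrt{B_{ii}B_{jj}}>|u_iu_j|$, and $A_{ij}=B_{ij}-u_iu_j$ has the sign of $B_{ij}$.
\end{proof}

\subsection*{Background}

Admissible patterns are the uniform case of the oriented Lagrangian matroids of \cite{BBGW}. Boege, Selover and Zubkov \cite{BSZ} showed by counting that almost none of them are representable. Their argument produces no example. By computer they represented every admissible pattern on at most five elements, except for the hyperoctahedral orbit of one pattern $s_*$, which they conjectured to be non-representable. They also asked whether finitely many forbidden minors describe the representable patterns. Counting cannot decide this, because excluding a few minors might already remove almost everything. The smallest obstructions for the zero patterns of principal minors were recently determined by Noble and Williams \cite{NW}. Signs of the entries $\sigma_{ij|K}$ are studied for positive definite matrices under the name of oriented gaussoids \cite{Gaussoids}, and \cite{Thesis} treats the forbidden minor question in that setting.

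For matroids, the search for a missing axiom of representability goes back to Whitney and was taken up by V\'amos \cite{Vamos}. The standard axioms and all finite lists of forbidden minors can be written in monadic second-order logic. Mayhew, Newman and Whittle \cite{MNW14,MNW18} proved that real-representability cannot. They had shown before that each real-representable matroid is a minor of a forbidden minor for real-representability \cite{MNW09}. These two theorems are the models for ours. Their proofs do not carry over, since they exploit equations between the entries of a matrix, whereas a sign pattern imposes only strict inequalities.

In place of equations we use order. That three concurrent lines of an oriented matroid carry compatible linear orders is a familiar source of non-orientable matroids; compare \cite{Ziegler,FF}. The first infinite family of minimal non-orientable matroids is due to Bland and Las Vergnas \cite{BLV}. The idea of refuting definability by a finite-state argument is taken from \cite{MNW18}.

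\subsection*{Results and outline}

Section~\ref{sec:matroids} attaches to a matroid $M$ with rank function $r$ the pattern $s_M=(-1)^r$. Although a representation of $s_M$ has no vanishing principal minor, it yields an orientation of $M$ itself. This gives the implications
\[
 \text{$M$ is real-representable}\implies\text{$s_M$ is representable}\implies\text{$M$ is orientable}
\]
of Theorem~\ref{thm:bridge}. In Section~\ref{sec:case} we prove the conjecture about $s_*$ (Theorem~\ref{thm:star}).

Our main result is Theorem~\ref{thm:logic} in Section~\ref{sec:logic}: no monadic sentence separates real-representable matroids from non-orientable ones, even in rank three. Consequently no such sentence defines the representable sign patterns, and the question from \cite{BSZ} has a negative answer. It also follows that orientability of matroids is not monadically definable; we are not aware of an earlier proof of this. Section~\ref{sec:walls} shows that the forbidden minors are as complicated as the class itself, since every representable pattern occurs inside a forbidden minor with at most nine more elements (Theorem~\ref{thm:wild}). Hermitian matrices and some open problems are discussed in Section~\ref{sec:remarks}.

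\section{Matroids and orientations}\label{sec:matroids}

In this section we place matroids inside the class of admissible patterns and compare the two notions of representability.

\subsection{The sign pattern of a matroid}

The rank function $r$ of a matroid $M$ on $N$ satisfies \eqref{eq:inertia}. So it is the inertia function of an admissible pattern.

\begin{definition}
The \emph{sign pattern of $M$} is $s_M(K)=(-1)^{r(K)}$.
\end{definition}

Minors of $s_M$ correspond to minors of $M$. Two elements are parallel over $K$ exactly when they are parallel in the contraction $M/K$, which explains our terminology.

Let $M$ have rank $d$. An \emph{orientation} of $M$ is an alternating map $\chi\colon N^d\to\{0,+,-\}$ which is non-zero precisely on the ordered bases and satisfies the \emph{three-term relations}: for all $K\in N^{d-2}$ and $a,b,c,e\in N$, the signs
\begin{equation}\label{eq:GP}
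 \chi(K,a,b)\,\chi(K,c,e),\qquad -\chi(K,a,c)\,\chi(K,b,e),\qquad \chi(K,a,e)\,\chi(K,b,c)
\end{equation}
are either all zero or include both $+$ and $-$. By \cite[Theorem~3.6.2]{OM}, these maps are exactly the chirotopes with underlying matroid $M$. One may \emph{reorient} an element, that is, negate $\chi$ on all tuples containing it, and the result is again an orientation.

\subsection{Orientations from representations}

\begin{theorem}\label{thm:bridge}
Let $M$ be a matroid.
\begin{enumerate}
\item If $M$ is representable over $\R$, then $s_M$ is representable.
\item If $\Sigma$ represents $s_M$, then $M$ has an orientation $\chi$ such that
\begin{equation}\label{eq:exchange}
 \chi(K,a)\,\chi(K,b)=-\sgn\sigma_{ab|K}
\end{equation}
whenever $Ka$ and $Kb$ are distinct bases.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let the columns of $V$ represent $M$. The matrix $(V^\T V)_K$ has $r(K)$ positive eigenvalues and its other eigenvalues are zero. Hence $\varepsilon I-V^\T V$ represents $s_M$ for small $\varepsilon>0$.

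(2) Equip $\R^N$ with the bilinear form $\Sigma$ and denote the unit vectors by $v_i$. There are $d=r(N)$ negative eigenvalues. Let $\pi$ be the projection onto the sum of their eigenspaces along the remaining eigenspaces, and identify its image with $\R^d$. Since the form is positive definite on $\ker\pi$, the map $\pi$ is injective on every negative definite subspace. If $B$ is a basis of $M$, then $\Sigma_B$ has $r(B)=|B|$ negative eigenvalues, so the vectors $\pi v_b$, $b\in B$, are independent. Put
\[
 \chi(b_1,\dots,b_d)=\sgn\det(\pi v_{b_1},\dots,\pi v_{b_d})
\]
for ordered bases of $M$, and $\chi=0$ on all other tuples.

We first verify \eqref{eq:exchange}. The elements $a,b$ are parallel over $K$, so $\eta=-\sgn\sigma_{ab|K}$ is non-zero. Subtract elements of $\R^K$ from $v_a$ and $v_b$ to obtain vectors $v_a'$ and $v_b'$ which are $\Sigma$-orthogonal to $\R^K$. Their Gram matrix is $(\Sigma^K)_{ab}$. For $t\in[0,1]$, the vector $x_t=(1-t)v_a'+t\eta v_b'$ has square
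\[
 (1-t)^2\sigma_{aa|K}+2t(1-t)\,\eta\,\sigma_{ab|K}+t^2\sigma_{bb|K}<0 .
\]
Thus $\R^K+\R x_t$ is negative definite of dimension $d$. The determinant of the vectors $\pi v_k$, $k\in K$, and $\pi x_t$ therefore never vanishes. Comparing $t=0$ with $t=1$ gives $\chi(K,a)=\eta\,\chi(K,b)$.

Now consider the three signs in \eqref{eq:GP}. We may assume that $a,b,c,e$ are distinct and outside $K$. If none of the signs is zero, the claim is the Pl\"ucker relation for the vectors $\pi v_i$. Symmetric basis exchange rules out that exactly one is non-zero. Suppose that exactly two are. After permuting $a,b,c,e$, the sets $Kac$, $Kbe$, $Kae$ and $Kbc$ are bases and $Kab$ is not. Then $a$ and $b$ are parallel over each of $K$, $Kc$ and $Ke$. By Lemma~\ref{lem:persist}, the numbers $\sigma_{ab|Kc}$ and $\sigma_{ab|Ke}$ both have the sign of $\sigma_{ab|K}$. So \eqref{eq:exchange} yields
\[
 \chi(K,a,c)\,\chi(K,b,c)=\chi(K,a,e)\,\chi(K,b,e),
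\]
which says that the last two signs in \eqref{eq:GP} are opposite.
\end{proof}

Every non-orientable matroid thus gives an explicit admissible pattern which is not representable. The Fano plane gives one on seven elements.

\section{Case study of \texorpdfstring{$s_*$}{s*}}\label{sec:case}

Lemma~\ref{lem:persist} also produces obstructions which do not come from matroids. The pattern $s_*$ of \cite[Section~5.1]{BSZ} has ground set $12345$ and the following inertia function.
\begin{center}
\begin{tabular}{c|l}
$\nu(K)$ & $K$\\ \hline
$0$ & $\emptyset,\ 3,\ 4,\ 5$\\
$1$ & $1,\ 2$, all pairs, $123,\ 124,\ 145,\ 235$\\
$2$ & $125,\ 134,\ 135,\ 234,\ 245,\ 345$, all sets of size four, $12345$
\end{tabular}
\end{center}
As observed there, the signs on sets of sizes one and three force those on sets of sizes two and four through the diamond axiom. The next statement is the conjecture made in \cite{BSZ}.

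\begin{theorem}\label{thm:star}
If $\Sigma\in\PR_{12345}$ has the signs prescribed by $s_*$ on all sets of sizes one and three, then $\det\Sigma<0$. Hence $s_*$ is not representable.
\end{theorem}

\begin{proof}
The inertia function of $\Sigma$ agrees with the table on all proper subsets. Conjugation by an invertible diagonal matrix preserves the pattern, so let $\sigma_{11}=\sigma_{22}=-1$ and $\sigma_{33}=\sigma_{44}=\sigma_{55}=1$. All principal $2\times2$ minors are negative, so $\sigma_{12},\sigma_{34},\sigma_{35},\sigma_{45}$ have absolute value greater than one. Then $\det\Sigma_{345}>0$ forces $\sigma_{34}\sigma_{35}\sigma_{45}>0$. After changing signs of rows and the corresponding columns we can write
\[
 \sigma_{12}=-\cosh u,\qquad \sigma_{jk}=\cosh t_{jk},\qquad \sigma_{1j}=\sinh\alpha_j,\qquad \sigma_{2j}=\sinh\beta_j
\]
for distinct $j,k\in345$, with $u,t_{jk}>0$. The minors of order three factor:
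\begin{align*}
 \det\Sigma_{1jk}&=\bigl(\cosh t_{jk}-\cosh(\alpha_j-\alpha_k)\bigr)\bigl(\cosh t_{jk}+\cosh(\alpha_j+\alpha_k)\bigr),\\
 \det\Sigma_{12j}&=-\bigl(\cosh u-\cosh(\alpha_j-\beta_j)\bigr)\bigl(\cosh u+\cosh(\alpha_j+\beta_j)\bigr),
\end{align*}
and $\det\Sigma_{2jk}$ is the first expression with $\beta$ in place of $\alpha$. With $\delta_j=\alpha_j-\beta_j$, the prescribed signs give
\[
 |\delta_3|,|\delta_4|<u<|\delta_5|,\qquad
 |\alpha_5-\alpha_3|<t_{35}<|\beta_5-\beta_3|,\qquad
 |\beta_5-\beta_4|<t_{45}<|\alpha_5-\alpha_4| .
\]
Changing the signs of both indices $1$ and $2$ negates $\alpha$ and $\beta$, so we may assume $\delta_5>u$. From $\delta_5>\delta_3$ we get $\alpha_5-\alpha_3>\beta_5-\beta_3$, hence $\beta_5<\beta_3-t_{35}$. In the same way $\delta_5>\delta_4$ gives $\alpha_5>\alpha_4+t_{45}$. The addition formula for $\sinh$ now shows
\[
 \sigma_{25|3}=\sinh\beta_5-\sinh\beta_3\cosh t_{35}<0,\qquad
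 \sigma_{15|4}=\sinh\alpha_5-\sinh\alpha_4\cosh t_{45}>0 .
\]

According to the table, $1$ and $2$ are parallel over $\emptyset$, $3$ and $34$. Likewise $2$ and $5$ are parallel over $3$ and $34$, while $1$ and $5$ are parallel over $4$ and $34$. Lemma~\ref{lem:persist} gives
\[
 \sigma_{12|34}<0,\qquad\sigma_{25|34}<0,\qquad\sigma_{15|34}>0 .
\]
Scale the $3\times3$ matrix $\Sigma^{34}$ so that its diagonal entries are $-1$. Its off-diagonal entries $x,y,z$ then have absolute value greater than one and a positive product. Its determinant $-1+2xyz+x^2+y^2+z^2$ is therefore positive. Since $\det\Sigma_{34}<0$, we conclude $\det\Sigma<0$.
\end{proof}

Together with the representations computed in \cite{BSZ}, this completes the classification on small ground sets. No other result of this paper depends on those computations.

\begin{corollary}
An admissible pattern on at most five elements is representable unless it lies in the hyperoctahedral orbit of $s_*$. Exactly $433$ of the $434$ orbits on five elements are representable.
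\end{corollary}

\section{Webs and monadic logic}\label{sec:logic}

We now construct matroids of rank three in which orientability compares the lengths of two paths. A monadic sentence is unable to make such a comparison, and Theorem~\ref{thm:bridge} transfers this to sign patterns.

\subsection{Orders on three concurrent lines}

A \emph{web} consists of disjoint non-empty finite sets $X,Y,Z$ and a set $\mathcal T\subseteq X\times Y\times Z$ of triples, any two of which agree in at most one position. Add a new point $o$. Any two of the sets $oX$, $oY$, $oZ$ and $xyz\in\mathcal T$ share at most one point. So there is a simple matroid of rank three on $oXYZ$ in which three points are collinear if and only if they lie in one of these sets. This is the \emph{matroid of the web}.

\begin{lemma}\label{lem:order}
If the matroid of a web is orientable, then $X$, $Y$ and $Z$ have linear orders with the following property. Whenever two distinct triples of $\mathcal T$ agree in one position, they compare in opposite ways in the other two positions.
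\end{lemma}

\begin{proof}
Let $\chi$ be an orientation. If $p,p',p''$ are distinct collinear points, then \eqref{eq:GP} with $K=p$ shows that
\begin{equation}\label{eq:line}
 \chi(p,p',e)\,\chi(p,p'',e)\quad\text{is the same for all points $e$ off their line.}
\end{equation}
Apply this with $p=o$. After reorienting elements, the signs $\chi(o,x,y)$, $\chi(o,y,z)$ and $\chi(o,z,x)$ do not depend on $x\in X$, $y\in Y$, $z\in Z$. Reorienting a whole set among $X,Y,Z$ changes two of these signs, and reorienting $o$ changes all three. So we may assume that all three are $+$. This normalization is invariant under cyclic permutation of $X,Y,Z$.

For distinct $x,x'\in X$ define $\langle x,x'\rangle=\chi(o,x,e)\,\chi(x,x',e)$ with $e\in YZ$. This does not depend on $e$ by \eqref{eq:line}, and it is antisymmetric. Relation \eqref{eq:GP} for $K=y$ and the points $o,x,x',x''$ says that
\[
 \langle x',x''\rangle,\qquad-\langle x,x''\rangle,\qquad\langle x,x'\rangle
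\]
are not all equal. Hence declaring $x<x'$ when $\langle x,x'\rangle=+$ gives a linear order. Order $Y$ and $Z$ by the same rule.

By cyclic symmetry it suffices to compare two triples $xyz$ and $x'y'z$. We have $\chi(z,x,o)=+$ and $\chi(z,y,o)=-$. So \eqref{eq:line} gives $\chi(z,x,e)=-\chi(z,y,e)$ for all $e$ off the line $xyz$, and likewise for $x'y'z$. It follows that
\[
 \chi(z,x,x')=-\chi(z,y,x')=\chi(z,y,y').
\]
The left-hand side is $-\langle x,x'\rangle$ and the right-hand side is $\langle y,y'\rangle$.
\end{proof}

\begin{example}\label{ex:fano}
The Fano plane is the matroid of the web with triples $xyz$, $x'y'z$, $x'yz'$ and $xy'z'$. If $x<x'$, then comparing the first triple with the second and third gives $y>y'$ and $z>z'$. This contradicts the comparison with the fourth, and the case $x>x'$ is symmetric. We recover the classical fact that the Fano plane is not orientable \cite{BLV}.
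\end{example}

\subsection{Two paths}

For $a\ge2$ and $b\ge1$, take the directed graph with vertex set $X=\{p_0,\dots,p_a,q_0,\dots,q_b\}$ and the following edges:
\begin{align*}
 \text{red:}&\quad p_0\to p_1\to\dots\to p_a,\qquad q_0\to q_1\to\dots\to q_b;\\
 \text{blue:}&\quad p_0\to q_0,\qquad q_0\to p_1,\qquad q_b\to p_a .
\end{align*}
Let $Y$ be the set of edges and $Z=\{u,u',w,w'\}$. A red edge $y$ from $x$ to $x'$ contributes the triples $xyu$ and $x'yu'$. A blue edge $y$ from $x$ to $x'$ contributes $xyw$ and $x'yw'$. Distinct edges of one color have distinct tails and distinct heads, so this is a web. Denote its matroid by $M(a,b)$.

\begin{proposition}\label{prop:paths}
The matroid $M(a,b)$ is real-representable if $b=a-1$, and it is not orientable if $b\ge a$.
\end{proposition}

\begin{proof}
Let $b=a-1$. Fix an irrational number $\theta$ and assign real values to the points by
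\[
 p_i=i,\qquad q_j=j+\tfrac12,\qquad u=0,\qquad u'=-1,\qquad w=\theta,\qquad w'=\theta-\tfrac12 .
\]
An edge with tail $x$ gets the value $-x$ if it is red and $-x-\theta$ if it is blue. The values within each of $X,Y,Z$ are distinct. Red edges increase the value of a vertex by $1$ and blue edges by $\frac12$, so $x+y+z=0$ for every triple of the web. No other triple sums to zero, because $y$ and $z$ determine $x$, and $y+z$ is irrational when $z$ belongs to the wrong color. Hence the vectors
\[
 o=(1,0,0),\qquad(x,1,0),\qquad(y,0,1),\qquad(z,-1,-1)
\]
represent $M(a,b)$.

Now let $b\ge a$ and suppose that we have orders as in Lemma~\ref{lem:order}. Comparing the two triples of a red edge $x\to x'$ shows that $x<x'$ if and only if $u>u'$. So either all red edges increase or all decrease, and the same holds for the blue edges. For two distinct red edges $y$ from $x$ to $x'$ and $\tilde y$ from $\tilde x$ to $\tilde x'$, the triples through $u$ and through $u'$ give
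\begin{equation}\label{eq:monotone}
 x<\tilde x\iff y>\tilde y\iff x'<\tilde x'.
\end{equation}
Reversing all three orders if necessary, let the blue edges increase. Then $p_0<q_0<p_1$, so the red edges increase too. Starting from $p_0<q_0$, repeated use of \eqref{eq:monotone} gives $p_a<q_a$. But then $p_a<q_a\le q_b<p_a$, which is absurd.
\end{proof}

\subsection{Undefinability}

A \emph{monadic sentence} about a sign pattern $s$ is built from variables $e,f,\dots$ for elements and $K,L,\dots$ for subsets of the ground set. It may use Boolean connectives, quantifiers over both kinds of variables, and the atomic formulas
\[
 e=f,\qquad e\in K,\qquad s(K)=+,\qquad |K|\equiv k\pmod m
\]
for fixed integers $k$ and $m\ge1$. Admissibility is such a sentence. So is the presence of a minor isomorphic to a fixed pattern: one quantifies over the contracted set and the elements of the minor, and lists finitely many signs.

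\begin{theorem}\label{thm:logic}
Suppose that a monadic sentence holds for $s_M$ whenever $M$ is a simple real-representable matroid of rank three. Then it also holds for $s_M$ for infinitely many non-orientable matroids $M$ of rank three.
\end{theorem}

\begin{proof}
We identify the elements of $M(a,b)$ with the positions of the word
\[
 W(a,b)=\mathtt C_1\cdots\mathtt C_8\ \mathtt P\,(\mathtt{RP})^a\ \mathtt Q\,(\mathtt{RQ})^b .
\]
The first eight positions stand for $o,u,u',w,w'$ and the three blue edges. The letters $\mathtt P$ and $\mathtt Q$ stand for $p_0,\dots,p_a$ and $q_0,\dots,q_b$, from left to right. Each $\mathtt R$ stands for the red edge from its left neighbor to its right neighbor.

The positions of $p_0,p_1,p_a,q_0,q_b$ are first-order definable from the letters and the order of positions. Hence so is collinearity of three elements, by one formula which works for all $a$ and $b$. Moreover, $s_{M(a,b)}(K)=+$ holds if and only if $K$ is empty, or $K$ has at least two elements and any three distinct elements of $K$ are collinear. On words, the condition $|K|\equiv k\pmod m$ can be expressed by coloring the elements of $K$ cyclically with $m$ colors. By substitution, the given sentence $\varphi$ becomes a monadic second-order sentence about words which holds for $W(a,b)$ exactly when $\varphi$ holds for $s_{M(a,b)}$.

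B\"uchi's theorem \cite{Buchi} states that the words satisfying such a sentence are the words accepted by some deterministic finite automaton. Choose $a$ larger than its number of states. By Proposition~\ref{prop:paths} it accepts $W(a,a-1)$. Among the $a$ states reached after reading $0,1,\dots,a-1$ of the final blocks $\mathtt{RQ}$, two coincide. So for some $c\ge1$ it accepts $W(a,a-1+kc)$ for all $k\ge1$. The corresponding matroids are non-orientable by Proposition~\ref{prop:paths}.
\end{proof}

\begin{corollary}\label{cor:patterns}
No monadic sentence holds for exactly the representable sign patterns. This remains true among patterns with $\nu(N)\le3$. In particular, there are infinitely many non-isomorphic forbidden minors.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:bridge}(1), such a sentence would satisfy the hypothesis of Theorem~\ref{thm:logic}. Its conclusion contradicts Theorem~\ref{thm:bridge}(2). A finite list of forbidden minors, together with admissibility, would give such a sentence.
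\end{proof}

The usual monadic language for matroids has a predicate for independent sets in place of $s(K)=+$. A set $K$ is independent in $M$ if and only if $s_M(L)=(-1)^{|L|}$ for all $L\subseteq K$, so that language translates into ours.

\begin{corollary}\label{cor:matroids}
A class of orientable matroids which contains all real-representable matroids of rank three is not definable in monadic second-order logic with modular counting. In particular, orientability is not definable.
\end{corollary}

\section{Walls and forbidden minors}\label{sec:walls}

This section shows that every representable pattern occurs in a forbidden minor. We split the obstruction of Example~\ref{ex:fano} into two parts and attach them to opposite vertices of a cube. Each facet of the cube contains only one part, but Lemma~\ref{lem:persist} carries an orientation from one to the other.

\subsection{Crossing two walls at once}

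We write $[\,\cdot\,]$ for the truth value, $0$ or $1$, of a statement.

\begin{definition}
An inertia function $\nu$ \emph{has a wall at $H$} if there is a real symmetric matrix $A$ such that $A_H$ is its only singular principal submatrix, and each $A_K$ has exactly $\nu(K)$ non-positive eigenvalues.
\end{definition}

In this situation the kernel of $A_H$ is a line, because removing one index leaves an invertible matrix. We will use the following standard fact. If the quadratic form $B$ is non-degenerate on $\ker A$, then $A+\varepsilon B$ is invertible for small $\varepsilon>0$, and its number of negative eigenvalues is that of $A$ plus that of $B|_{\ker A}$.

\begin{lemma}\label{lem:flip}
Let $\nu_1$ and $\nu_2$ be inertia functions on disjoint ground sets with walls at $H_1$ and $H_2$. Then
\[
 K_1K_2\mapsto\nu_1(K_1)+\nu_2(K_2)-[K_1=H_1\text{ and }K_2=H_2]
\]
is the inertia function of a representable pattern.
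\end{lemma}

\begin{proof}
Let $A_1,A_2$ witness the walls, and let $x_i$ be a unit vector in the kernel of $(A_i)_{H_i}$, extended by zeros. Consider the principal submatrix on $K_1K_2$ of
\[
 \begin{pmatrix}A_1&0\\0&A_2\end{pmatrix}+\varepsilon\begin{pmatrix}-I&2x_1x_2^\T\\2x_2x_1^\T&-I\end{pmatrix}.
\]
If $K_i\neq H_i$ for both $i$, the first summand is invertible. If $K_i=H_i$ for exactly one $i$, its kernel is spanned by $x_i$, where the perturbing form takes the value $-1$. So the zero eigenvalue becomes negative. If $K_i=H_i$ for both $i$, the perturbing form on the kernel is $\left(\begin{smallmatrix}-1&2\\2&-1\end{smallmatrix}\right)$, and only one of the two zero eigenvalues becomes negative.
\end{proof}

\begin{lemma}\label{lem:antipodal}
The inertia function of a representable pattern on $N$ extends to an inertia function on $Nmm'$, with two new elements $m,m'$, which has walls at the complementary sets $\{m\}$ and $Nm'$.
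\end{lemma}

\begin{proof}
Extend a representation $\Sigma$ to a symmetric matrix $A$ on $Nmm'$ with new columns $x,y\in\R^N$ and entries
\[
 A_{mm}=0,\qquad A_{m'm'}=y^\T\Sigma^{-1}y,\qquad A_{mm'}=\gamma .
\]
For $K\subseteq N$ we have
\[
 \frac{\det A_{Km}}{\det\Sigma_K}=-x_K^\T\Sigma_K^{-1}x_K,\qquad
 \frac{\det A_{Km'}}{\det\Sigma_K}=y^\T\Sigma^{-1}y-y_K^\T\Sigma_K^{-1}y_K .
\]
The first is the zero polynomial only for $K=\emptyset$, and the second only for $K=N$. Moreover, $\det A_{Kmm'}$ is quadratic in $\gamma$ with leading coefficient $-\det\Sigma_K$. So for generic $x,y,\gamma$, the only singular principal submatrices are those on $\{m\}$ and $Nm'$.

Let $\nu'(K)$ count the non-positive eigenvalues of $A_K$. This is the inertia function of $A-\varepsilon I$. Decreasing $A_{m'm'}$ slightly makes the zero eigenvalue on $Nm'$ negative and leaves $A_{mm}=0$, so $\nu'$ has a wall at $\{m\}$. Decreasing $A_{mm}$ instead gives a wall at $Nm'$.
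\end{proof}

\subsection{Every representable pattern occurs}

Label the columns of
\[
 V_\lambda=\begin{pmatrix}1&0&0&1&1&1&0\\0&1&0&1&1&0&1\\0&0&1&1&0&1&\lambda\end{pmatrix}
\]
by $E=\{1,\dots,7\}$. For $\lambda\notin\{0,1,-1\}$, the dependent triples are $125$, $136$, $237$, $246$ and $345$; call the rank function $r_0$. For $\lambda=1$ there is the additional triple $H_+=147$, and for $\lambda=-1$ there is $H_-=567$. These two matroids $M_\pm$ have the rank functions $r_\pm(K)=r_0(K)-[K=H_\pm]$. The seven triples together are the lines of the Fano plane $F$.

\begin{lemma}\label{lem:fanowalls}
The function $r_0$ has walls at $H_+$ and at $H_-$.
\end{lemma}

\begin{proof}
Let $\lambda$ tend to $\pm1$ without being equal to it, and put $G=V_\lambda^\T V_\lambda$. The smallest eigenvalue $\delta$ of $G_{H_\pm}$ is positive and tends to zero. Its other two eigenvalues stay away from zero. So do the positive eigenvalues of every other $G_K$, because the rank of $G_K$ does not drop in the limit. Hence $\delta I-G$ witnesses the wall once $\lambda$ is close to $\pm1$.
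\end{proof}

\begin{theorem}\label{thm:wild}
Every representable sign pattern on $n$ elements is a minor of a forbidden minor on at most $n+9$ elements.
\end{theorem}

\begin{proof}
Let $s$ be representable on a set $N$ disjoint from $E$. Lemma~\ref{lem:antipodal} extends its inertia function to $\nu'$ on $N'=Nmm'$, with walls at $L_+=\{m\}$ and $L_-=Nm'$. For $K\subseteq E$ and $L\subseteq N'$ define
\begin{align*}
 \nu_\pm(KL)&=r_0(K)+\nu'(L)-[KL=H_\pm L_\pm],\\
 \nu(KL)&=r_0(K)+\nu'(L)-[KL=H_+L_+]-[KL=H_-L_-].
\end{align*}
By Lemmas~\ref{lem:flip} and~\ref{lem:fanowalls}, both $\nu_+$ and $\nu_-$ belong to representable patterns $t_+$ and $t_-$. The two exceptional sets differ in more than one element, so $\nu$ satisfies \eqref{eq:inertia} too. Let $t$ be its admissible pattern.

We claim that $t$ is not representable. Suppose that $\Sigma$ represents it. Then $(\Sigma^{L_\pm})_E$ has inertia function $r_\pm$, and Theorem~\ref{thm:bridge} provides orientations $\chi_\pm$ of $M_\pm$. Let $Ka$ and $Kb$ be distinct bases of $F$. None of the sets $K$, $Ka$, $Kb$, $Kab$ equals $H_+$ or $H_-$. Hence $a$ and $b$ are parallel over $KL$ for every $L\subseteq N'$. By Lemma~\ref{lem:persist}, the sign of $\sigma_{ab|KL}$ does not depend on $L$. Formula \eqref{eq:exchange} then gives
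\[
 \chi_+(K,a)\,\chi_+(K,b)=\chi_-(K,a)\,\chi_-(K,b).
\]
Any two bases of $F$ are connected by single exchanges. So, after negating $\chi_-$ if necessary, $\chi_+$ and $\chi_-$ agree on all bases of $F$. Let $\chi$ be their common value there, and zero elsewhere.

A three-term relation which does not involve the triple $H_-$ is the same for $\chi$ as for $\chi_+$. One which does not involve $H_+$ is the same for $\chi$ as for $\chi_-$. If a relation involves both, then its common element is $7$, and $H_+$ and $H_-$ occur in the same product. That product vanishes for $\chi_+$ as well, so again the relation is the same as for $\chi_+$. Thus $\chi$ orients $F$, contradicting Example~\ref{ex:fano}. This proves the claim.

Choose a non-representable minor $t_0$ of $t$ with as few elements as possible. It is a forbidden minor on at most $n+9$ elements. Each element of $N'$ lies in exactly one of $L_+$ and $L_-$. Deleting or contracting it in $t$ therefore gives a minor of $t_+$ or of $t_-$, which is representable. Consequently $t_0$ retains all of $N'$, and it arises from $t$ by contracting some $K\subseteq E$ and deleting other elements of $E$. A subset $L\subseteq N$ is neither $L_+$ nor $L_-$, so the inertia function of $t_0$ takes the value $\nu(KL)-\nu(K)=\nu'(L)$ on it. Hence the restriction of $t_0$ to $N$ is $s$.
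\end{proof}

\begin{corollary}
Let $\rho_n$ be the number of representable patterns on $\{1,\dots,n\}$. Up to isomorphism, there are at least $\rho_{n-9}/(2^9\,n!)\ge2^{\Omega(n^2)}$ forbidden minors on at most $n$ elements.
\end{corollary}

\begin{proof}
A pattern on at most $n$ elements has at most $2^9\,n!$ minors labeled by $\{1,\dots,n-9\}$. The bound $\rho_n\ge2^{\binom n2}$ is from \cite[Section~4.3]{BSZ}.
\end{proof}

\section{Further remarks}\label{sec:remarks}

We close with two directions in which our results are not complete.

\subsection{Between real and orientable matroids}

The matroids $M$ for which $s_M$ is representable form a minor-closed class. The proof of Theorem~\ref{thm:bridge} shows slightly more than orientability for them: the orientation agrees on all bases with the chirotope of the real vectors $\pi v_i$. It is thus a weak-map image of a realizable oriented matroid.

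\begin{question}
For which matroids $M$ is $s_M$ representable? Is it enough that $M$ has an orientation which is a weak-map image of a realizable oriented matroid?
\end{question}

\subsection{Hermitian matrices}

Principal minors of complex Hermitian matrices are real, and their signs are admissible. In that setting Lemma~\ref{lem:persist} only bounds the change of a phase. The difference is already visible on five elements, so no inequality valid for all Hermitian matrices can prove Theorem~\ref{thm:star}.

\begin{proposition}
The pattern $s_*$ is the sign pattern of a complex Hermitian matrix.
\end{proposition}

\begin{proof}
Let $A$ be the skew-symmetric $5\times5$ matrix with all entries above the diagonal equal to $1$. Each $\mathrm iA_K$ has $\lfloor|K|/2\rfloor$ negative eigenvalues. It is invertible for even $|K|$. For odd $|K|$, its kernel is spanned by the vector $v$ with entries $1,-1,1,\dots$ on $K$. Let $S$ be the symmetric matrix of the quadratic form
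\[
 (v_1+\dots+v_5)^2-2(v_1+v_2)^2-2(v_2+v_3)^2+2(v_3+v_4)^2 .
\]
On the kernel vector this form equals $1-2D_1-2D_2+2D_3$, where $D_j=1$ if $K$ contains exactly one of $j,j+1$, and $D_j=0$ otherwise. The value is positive for $K=3,4,5,123,124,145,235,12345$ and negative for the other eight sets of odd size. So for small $\varepsilon>0$, the matrix $\mathrm iA+\varepsilon S$ has the inertia function tabulated in Section~\ref{sec:case}.
\end{proof}

\begin{question}
Which is the smallest admissible pattern without a Hermitian representation? Do Corollary~\ref{cor:patterns} and Theorem~\ref{thm:wild} have Hermitian counterparts?
\end{question}

\end{document}
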